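\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A global transitivity theorem for separable JB$^*$-triples]{A global transitivity theorem for separable JB$^*$-triples and the three kinds of maximal faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadison's transitivity theorem moves a pure state inside one irreducible representation. For every separable JB$^*$-triple we determine when isometries can also move a pure atom from one representation to another. Two maximal faces of the closed unit ball are congruent under an isometry which is the pointwise limit of a norm continuous path of isometries starting at the identity if and only if their Cartan factor representations have the same kernel and isomorphic Cartan factors. For C$^*$-algebras this is the triple form of the Kishimoto--Ozawa--Sakai theorem, and the kernel is the only invariant. In general it is not: we prove that each primitive ideal carries exactly one or exactly three congruence classes, and we say which case occurs. In particular, the isometry group of a simple separable JB$^*$-triple is transitive on maximal faces if the triple is elementary or a ternary ring of operators, and has exactly three orbits otherwise. The count rests on a threefold version of Glimm's theorem for real C$^*$-algebras. As a further consequence, the orientability axiom in the Alfsen--Hanche-Olsen--Shultz characterization of C$^*$-state spaces is redundant for simple separable JB-algebras.
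\end{abstract}

\maketitle

\section{Introduction}

One form of \emph{Kadison's transitivity theorem} says that two pure states of a C$^*$-algebra with equivalent GNS representations are conjugate by a unitary. It says nothing about inequivalent pure states, which are plentiful outside the type I case by Glimm's theorem \cite{Glimm}. R.T. Powers \cite{Powers} discovered that the automorphism group of a UHF algebra is nevertheless transitive on all pure states. Following work of H. Futamura, N. Kataoka and A. Kishimoto \cite{FKK}, the definitive result was obtained by Kishimoto, N. Ozawa and S. Sakai \cite{KOS}: two pure states of a separable C$^*$-algebra are conjugate by an asymptotically inner automorphism as soon as their GNS representations have the same kernel.\smallskip

The Jordan transitivity theorems known to us are all of the first, local, kind. L.J. Bunce, F.J. Fern\'andez-Polo, J. Mart\'inez Moreno and A.M. Peralta \cite{BFMP} showed how to interpolate finitely many orthogonal minimal tripotents in the bidual of a JB$^*$-triple. Peralta and R. \v{S}varc \cite{PS} proved that each minimal tripotent in the bidual of a unital JB$^*$-algebra is dominated by an exponential $\exp(ih)$ in the algebra. This lets them treat any maximal face of the unit ball as the face of a pure state. They deduce that unital JB$^*$-algebras have the Mazur--Ulam property, extending a theorem of M. Mori and Ozawa \cite{MO}.\smallskip

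A positive solution to Tingley's problem for all Banach spaces has since appeared \cite{Tingley}. Thus the isometries of the unit sphere of a JB$^*$-triple $E$ are the real linear isometries of $E$. This tells us what the isometries are, but not how many there are. The arguments of \cite{MO,PS} are built on the fact that they permute the maximal faces of the ball. Here we ask how they do so. \emph{When are two maximal faces congruent, and how many congruence classes are there?} We answer both questions for all separable JB$^*$-triples and the isometries that can be reached asymptotically from the identity. For simple triples we answer them for the full isometry group.\smallskip

A maximal face determines a Cartan factor representation of $E$. Our first main result, Theorem~\ref{t:hom}, states that \emph{the kernel of this representation and the isomorphism class of the Cartan factor form a complete invariant}. The second invariant is invisible for C$^*$-algebras, whose Cartan factors are all rectangular.\smallskip

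Our second main result, Theorem~\ref{t:count}, computes the range of the invariant. Let $P$ be a primitive ideal. If $E/P$ contains a non-zero ideal which is elementary or a ternary ring of operators, there is one class with kernel $P$. \emph{In every other case there are exactly three}: rectangular, symplectic and hermitian representations with kernel $P$ all exist. So a single representation onto infinite symmetric matrices, with no non-zero compact operator in its range, forces representations of both other types with the same kernel. Among simple separable non-elementary JB$^*$-triples, ternary rings of operators are therefore exactly those whose maximal faces are all congruent (Corollary~\ref{c:simple}). Another consequence concerns the theorem of E.M. Alfsen, H. Hanche-Olsen and F.W. Shultz \cite{AHS}, which recognizes C$^*$-algebras among JB-algebras by the $3$-ball property together with orientability. For simple separable algebras the first condition implies the second (Corollary~\ref{c:orient}).\smallskip

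The proof of Theorem~\ref{t:hom} follows the plan of \cite{FKK,KOS}. From there we take the almost central rotations, obtained from U. Haagerup's approximate diagonals \cite{Haa}, and the intertwining argument. The theorem of \cite{KOS} cannot simply be applied to an enveloping C$^*$-algebra, since the resulting automorphisms need not preserve the triple. We replace states by matrix valued compressions which remember a grading and a real structure (section~\ref{s:link}), and we approximate them by an extreme point argument (section~\ref{s:frames}). The existence of the three types is proved in section~\ref{s:glimm} by a category argument. It uses excision \cite{AAP} and an antilinear analogue of Kishimoto's condition \cite{Kis}. Related results are Bunce's Glimm--Sakai theorem for Jordan algebras \cite{Bunce} and the abundance of invariant pure states for dynamical systems \cite{BKR}.

\subsection{Background on JB$^*$-triples, maximal faces and Cartan factor representations}\ \smallskip

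A JB$^*$-triple is a complex Banach space $E$ whose open unit ball is a bounded symmetric domain. It carries a triple product $\{\cdot,\cdot,\cdot\}$, and its surjective complex linear isometries are its triple automorphisms \cite{Kaup}. We write $L(a,b)x=\{a,b,x\}$. A \emph{JC$^*$-triple} is a closed subspace of a C$^*$-algebra which is closed under $\{a,b,c\}=\frac12(ab^*c+cb^*a)$. A \emph{ternary ring of operators} (TRO) is one which is closed under $ab^*c$. A JC$^*$-triple is \emph{reversible} if it contains $x_1x_2^*x_3\cdots x_{2n+1}+x_{2n+1}\cdots x_3x_2^*x_1$ whenever it contains the $x_i$. All ideals are norm closed. They are the M-ideals \cite{BaT}, so an ideal of an ideal is an ideal.\smallskip

The Cartan factors of types $1$, $2$ and $3$ are the spaces $B(H,K)$, the skew-symmetric operators on a Hilbert space, and the symmetric operators. The remaining ones, spin and exceptional, have rank at most $3$. In types $1,2,3$, the Peirce-$2$ space of a sum of two orthogonal minimal tripotents has dimension $4,6,3$, respectively. Hence these types do not overlap when the rank is at least $2$. Cartan factors of finite rank are reflexive. An \emph{elementary} JB$^*$-triple is the closed span of the minimal tripotents in a Cartan factor, and that factor is its bidual \cite{BC}.\smallskip

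We use the following facts from \cite{FR85,FR86,BaT,BCZ}. Minimal tripotents $e\in E^{**}$ correspond to extreme points $\varphi_e$ of the dual ball (\emph{pure atoms}) through $P_2(e)x=\varphi_e(x)e$. The weak$^*$ closed ideal $C(e)$ generated by $e$ is a Cartan factor and an $\ell_\infty$-summand of $E^{**}$. The projection onto it gives a triple homomorphism $\pi_e:E\to C(e)$ with weak$^*$ dense range, and the $\pi_e$ separate the points of $E$. The ideals $\ker\pi_e$ are called \emph{primitive}. For an ideal $I$, either $I\subseteq\ker\pi_e$ or $C(e)\subseteq I^{**}$. Since $\{I,I',I\}\subseteq I\cap I'$, it follows that primitive ideals are prime.\smallskip

By \cite{EFHP,BFMP}, the map $e\mapsto F_e=\{x\in E:\|x\|=\varphi_e(x)=1\}$ is a bijection from the minimal tripotents of $E^{**}$ onto the maximal proper faces of the closed unit ball, that is, onto the maximal convex subsets of the sphere. An automorphism $\alpha$ maps $F_e$ onto $F_{\alpha^{**}(e)}$.\smallskip

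We call an automorphism $\alpha$ of $E$ \emph{asymptotically principal} if there is a norm continuous path of automorphisms $(\alpha_t)_{t\geq0}$ with $\alpha_0=\mathrm{id}$ and $\alpha_t(x)\to\alpha(x)$ as $t\to\infty$, for all $x\in E$. Then also $\alpha_t^{-1}\to\alpha^{-1}$ pointwise, and these automorphisms form a group. They map every ideal $I$ onto itself. Indeed, if $\beta$ is an automorphism with $\|\beta-\mathrm{id}\|<1$, then the triple homomorphism $\beta(I)\to E/I$ has norm less than one, and so it vanishes. The same holds for $\beta^{-1}$. Hence $\alpha_t(I)=I$ for all $t$, and $\alpha(I)=I$.\smallskip

For a C$^*$-algebra $A$, a projection in $A^{**}$ has \emph{finite rank} if it is a finite sum of minimal projections. We use Kadison's theorem in this form \cite[Theorem 2.7.5]{Ped}:
\begin{enumerate}
\item[(K)] If $r\in A^{**}$ is a finite rank projection and $y\in A^{**}$, there is $a\in A$ with $ar=yr$ and $\|a\|\leq2\|y\|$. If $y$ is self-adjoint, $a$ can be chosen self-adjoint.
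\end{enumerate}

A \emph{conjugation} on $A$ is a conjugate linear $^*$-automorphism $\tau$ with $\tau^2=\mathrm{id}$. It extends normally to $A^{**}$. Let $\pi$ be an irreducible representation with central cover $z_\pi$. If $\tau(z_\pi)\neq z_\pi$, we call $\pi$ \emph{complex}. Otherwise $\pi(\tau(a))=j\pi(a)j^{-1}$ for an antiunitary $j$. Then $j^2$ is a scalar commuting with $j$, so $j^2=\pm1$. We call $\pi$ \emph{real} if $j^2=1$ and \emph{quaternionic} if $j^2=-1$.

\section{A linking algebra for the representations of large rank}\label{s:link}

In this section and the next two, $E$ is a separable JB$^*$-triple. We first isolate an ideal that admits associative coordinates. Let
$$J=\bigcap\{\ker\pi_v:\ \operatorname{rank}C(v)\leq3\},$$
an empty intersection being $E$. The following lemma is a case of the semicontinuity of rank studied in \cite{BCZ}.

\begin{lemma}\label{l:rank}
A minimal tripotent $e\in E^{**}$ lies in $J^{**}$ if and only if $C(e)$ has rank at least $4$.
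\end{lemma}

\begin{proof}
If the rank is at most $3$, then $\pi_e(J)=0$ and $e\notin J^{**}$. Otherwise take orthogonal minimal tripotents $e_1,\dots,e_4\in C(e)$. By \cite[Theorem 3.3]{BFMP} there are orthogonal $a_1,\dots,a_4\in E$ with $a_i=e_i+P_0(e_i)a_i$. In particular $\pi_e(a_i)\neq0$. Every $\pi_v$ of rank at most $3$ annihilates some $a_i$. Let $I_i$ be the intersection of the kernels of those which annihilate $a_i$. Then $J=I_1\cap\dots\cap I_4$, and no $I_i$ is contained in the prime ideal $\ker\pi_e$. So neither is $J$.
\end{proof}

Assume that $J\neq0$. By the lemma, $J$ has no exceptional representation, so it is a JC$^*$-triple. It has no homomorphism onto a non-zero Hilbert space or a spin factor. By a theorem of Bunce and Timoney \cite[Theorem 4.7]{BT}, a JC$^*$-triple with this property is reversible in every representation. After applying $x\mapsto\left(\begin{smallmatrix}0&x\\x^T&0\end{smallmatrix}\right)$, where $T$ is a transposition, we may assume that $J$ consists of symmetric operators on a Hilbert space $K$.\smallskip

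Identify $x\in J$ with $\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)\in M_2(B(K))$, and let $A$ be the separable C$^*$-algebra generated by $J$. Let $B\subseteq A^{**}$ be its multiplier algebra. The matrix $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ defines a projection $p\in B$. Writing $\bar a=(a^T)^*$, the formula
$$\tau\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}\bar d&\bar c\\\bar b&\bar a\end{pmatrix}$$
defines a conjugation on $A$ with $\tau(p)=1-p$ and $\tau(x)=x^*$ for $x\in J$. Put $a^t=\tau(a)^*$. The corner $pA(1-p)$ is the closed span of the words $x_1x_2^*\cdots x_{2n+1}$, and $t$ reverses these words. Reversibility therefore gives the first equality in
\begin{equation}\label{e:J}
J=\{x\in pA(1-p):x^t=x\},\qquad J^{**}=\{x\in pA^{**}(1-p):x^t=x\}.
\end{equation}
The second follows by applying the weak$^*$ continuous projection $a\mapsto\frac12p(a+a^t)(1-p)$. The same projection shows that
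\begin{equation}\label{e:ideal}
(I\cap J)^{**}=I^{**}\cap J^{**}\quad\text{for every $\tau$-invariant ideal $I$ of $A$.}
\end{equation}
If $z\neq0$ is a $\tau$-invariant central projection of $A^{**}$, then $zJ^{**}\subseteq J^{**}$, and $zJ^{**}\neq0$ because $J$ generates $A$. Thus $I\neq0$ implies $I\cap J\neq0$ in \eqref{e:ideal}.\smallskip

For $x\in E$, let $\hat x$ be the component of $x$ in the summand $J^{**}$ of $E^{**}$.

\begin{lemma}\label{l:mult}
For every $x\in E$ we have $\hat x\in B$.
\end{lemma}

\begin{proof}
Let $a\in J$ and $c=aa^*+a^*a$. Then $c\hat x+\hat xc=2\{a,a,x\}\in A$. The triple functional calculus gives $b\in J$ with $bb^*+b^*b=c^2$, so $c^2\hat x+\hat xc^2\in A$ too. Moreover, $c^2\hat x-\hat xc^2=[c,c\hat x+\hat xc]\in A$. Hence $c^2\hat x$ and $\hat xc^2$ lie in $A$. Since $a$ and $a^*$ belong to the closures of $Ac^2$ and of $c^2A$, their products with $\hat x$ on either side lie in $A$. These elements generate $A$.
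\end{proof}

Let $\Gamma$ be the group of order four generated by the commuting involutions $\tau$ and $\Ad(2p-1)$. Its fixed points form the real algebra
$$R=\{y\in A^{**}:yp=py,\ \tau(y)=y\}.$$
Let $\mathfrak g$ be the set of skew-adjoint elements of $A\cap R$, and let $\G\subseteq1+A$ be the group generated by $\exp\mathfrak g$. For $U\in\G$ define
\begin{equation}\label{e:alpha}
\alpha_U(x)=x+(U\hat xU^*-\hat x)\qquad(x\in E).
\end{equation}
The bracket lies in $A\cap J^{**}=J$, by Lemma~\ref{l:mult} and \eqref{e:J}. Also, $\alpha_U$ is the restriction of the automorphism of $E^{**}$ which is $\Ad U$ on $J^{**}$ and the identity on the complementary summand. So $U\mapsto\alpha_U$ is a norm continuous homomorphism from the path connected group $\G$ into the automorphism group of $E$.\smallskip

We now describe what a minimal tripotent looks like from $A$. For $\DD\in\{\RR,\CC,\HH\}$, let $D=\DD\otimes_\RR\CC$, with the conjugation $\sigma$ that fixes $\DD$. Thus $D$ is $\CC$, $\CC^2$ or $M_2(\CC)$. Put $N_\DD=M_2(D)$, with matrix units $e_{ij}$ and the conjugation
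$$\tau\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}\sigma(d)&\sigma(c)\\\sigma(b)&\sigma(a)\end{pmatrix}.$$
A \emph{$\DD$-frame} is a $^*$-isomorphism $\iota$ from $N_\DD$ onto a corner $qA^{**}q$ such that $\iota\tau=\tau\iota$ and $\iota(e_{11})=pq$. Then $q=\iota(1)$ has finite rank and belongs to $R$. The \emph{compression} of $\iota$ is the completely positive map
$$\Psi_\iota:B\to N_\DD,\qquad\Psi_\iota(a)=\iota^{-1}(qaq).$$
Each minimal central projection $c$ of $N_\DD$ determines an irreducible representation of $A$, namely the one in which $\iota(c)\neq0$. Two $\DD$-frames are \emph{weakly equivalent} if, for each $c$, the two representations have the same kernel. They are \emph{disjoint} if their units have orthogonal central supports.

\begin{lemma}\label{l:types}
\begin{enumerate}[$(a)$]
\item Let $\pi$ be an irreducible representation of $A$, and let $z=z_\pi\vee\tau(z_\pi)$. Then $zJ^{**}$ is a Cartan factor of type $1$, $2$ or $3$ according as $\pi$ is complex, quaternionic or real.
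\item For every minimal tripotent $e\in J^{**}$ there is a $\DD$-frame $\iota$ with $\iota(e_{12})=e$, where $\DD=\CC,\HH,\RR$ according as $C(e)$ has type $1,2,3$. The central support $z_e$ of $\iota(1)$ is of the form in $(a)$, $C(e)=z_eJ^{**}$, and
\begin{equation}\label{e:atom}
\Psi_\iota(\hat x)=\varphi_e(x)e_{12}\qquad(x\in E).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Write $z_\pi A^{**}=B(H)$. If $\pi$ is complex, then $x\mapsto z_\pi x$ is an isomorphism from $zJ^{**}$ onto $B((1-p)H,pH)$, with inverse $y\mapsto y+y^t$. Otherwise $\tau=\Ad j$ on $B(H)$, and $j$ exchanges $pH$ and $(1-p)H$. Fix an antiunitary involution $\kappa$ of $pH$. Then $x\mapsto y=xj\kappa$ is a triple isomorphism from $pB(H)(1-p)$ onto $B(pH)$. It sends $x^t=jx^*j^{-1}$ to $jx^*\kappa=j^2\kappa y^*\kappa$. So $zJ^{**}$ corresponds to the symmetric operators if $j^2=1$, and to the skew-symmetric ones if $j^2=-1$.\smallskip

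$(b)$ Let $f=ee^*$, $q=ee^*+e^*e$ and $D=fA^{**}f$. As $\tau(e)=e^*$, the formula $\sigma(d)=e\tau(d)e^*$ defines a conjugation on $D$, and $(de)^t=\sigma(d^*)e$. The Peirce-$2$ space of $e$ is thus $\{de:\sigma(d^*)=d\}$, and it equals $\CC e$. Hence every self-adjoint element of the real C$^*$-algebra $\DD=\{d:\sigma(d)=d\}$ is a scalar. Applied to $d^*d$ and $dd^*$, this shows that $\DD$ is a division algebra. So it is $\RR$, $\CC$ or $\HH$, with the usual involution. The map
$$\iota\big((d_{ij})\big)=d_{11}+d_{12}e+e^*d_{21}+e^*d_{22}e$$
is a $\DD$-frame, and \eqref{e:atom} holds since $q\hat xq=P_2(e)\hat x$.

If $\DD=\CC$, then $z_eA^{**}$ is a sum of two type I factors exchanged by $\tau$. Otherwise it is a single type I factor. By $(a)$, the ideal $z_eJ^{**}$ is a Cartan factor containing $e$, so it is $C(e)$. In the second case, minimal tripotents are operators of rank one in type $3$ and of rank two in type $2$. These possibilities give $D=\CC$ and $D=M_2(\CC)$, respectively.
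\end{proof}

\begin{lemma}\label{l:weak}
Let $e,v\in J^{**}$ be minimal tripotents with $\ker\pi_e=\ker\pi_v$ and with Cartan factors of the same type. Then there are weakly equivalent frames $\iota,\iota'$ with $\iota(e_{12})=e$ and $\iota'(e_{12})=v$.
\end{lemma}

\begin{proof}
Let $I_e=\{a\in A:z_ea=0\}$. This ideal is $\tau$-invariant, and $I_e\cap J\subseteq\ker\pi_e$. Suppose that $z_vI_e\neq0$. Since $z_v$ is a minimal $\tau$-invariant central projection, $z_v\in I_e^{**}$. By \eqref{e:ideal}, $v\in(I_e\cap J)^{**}\subseteq(\ker\pi_v)^{**}$, which is absurd. By symmetry, $I_e=I_v$. This settles the cases $\DD=\RR,\HH$.

If $\DD=\CC$, then $Q\cap\tau(Q)=Q'\cap\tau(Q')$, where $Q,\tau(Q)$ and $Q',\tau(Q')$ are the primitive ideals attached to the two frames. The flip of the two summands of $N_\CC$ commutes with $\tau$ and fixes the $e_{ij}$, so we may exchange $Q$ and $\tau(Q)$. As $Q'$ is prime, we may therefore assume that $Q\subseteq Q'$. As $Q$ is prime, it contains $Q'$ or $\tau(Q')$. In the latter case $\tau(Q')\subseteq Q'$, whence $\tau(Q')=Q'$. In both cases $Q=Q'$.
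\end{proof}

\section{Moving a frame by almost central unitaries}\label{s:frames}

The goal of this section is Proposition~\ref{p:step}. Fix a frame $\iota$, identify $N=N_\DD$ with $qA^{**}q$, and put
$$W=\{w\in R:w^*w=q\}.$$
Averaging over $\Gamma$ in (K) gives the following statement.
\begin{enumerate}
\item[(K$'$)] If $S\in R$ is skew-adjoint and $r\in R$ is a finite rank projection, there is $k\in\mathfrak g$ with $kr=Sr$ and $\|k\|\leq2\|S\|$.
\end{enumerate}

\begin{lemma}\label{l:exact}
For $w,w'\in W$ there is $k\in\mathfrak g$ with $e^kw=w'$. For each $\eps>0$ there is $\delta>0$ such that $k$ can be chosen with $\|k\|<\eps$ whenever $\|w-w'\|<\delta$.
\end{lemma}

\begin{proof}
The partial isometries $pw,pw'\in pA^{**}p$ have initial projection $pq$. Let $f,f'$ be their final projections and $r_0=pq\vee f\vee f'$. In the finite dimensional C$^*$-algebra $r_0A^{**}r_0$ there is a unitary $u$ with $upw=pw'$. If $\|w-w'\|$ is small, take for $u$ the sum of $pw'w^*$ and the polar part of $(r_0-f')(r_0-f)$; then $\|u-r_0\|$ is small as well. Write $u=\exp s$ in that algebra, with $s$ skew-adjoint and $\|s\|\leq\frac\pi2\|u-r_0\|$. Apply (K$'$) to $S=s+\tau(s)$ and $r=r_0+\tau(r_0)$. Then $kr=S=rk$, so $e^kr=u+\tau(u)$. Since $w=pw+\tau(pw)$, and likewise for $w'$, we get $e^kw=w'$.
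\end{proof}

\begin{lemma}\label{l:dense}
Let $\iota'$ be a frame which is weakly equivalent to $\iota$ and disjoint from it. Then there is a net $(w_\lambda)$ in $W$ such that
$$w_\lambda^*aw_\lambda\to\Psi_{\iota'}(a)\quad\text{and}\quad qaw_\lambda\to0\qquad(a\in B).$$
\end{lemma}

\begin{proof}
Fix a faithful tracial state $\tr$ on $N$. Let $\mathcal C$ be the set of completely positive maps $\Phi:B\to N$ with $\Phi\tau=\tau\Phi$ and $\tr\Phi(1)=1$. It is convex, and compact for pointwise convergence. It contains $\Psi=\Psi_{\iota'}$ and the set
$$\mathcal V=\{a\mapsto w^*aw:\ w\in Rq,\ \tr(w^*w)=1\}.$$

We first check that $\Psi$ is an extreme point of $\mathcal C$. Its minimal Stinespring representation is a sum of inequivalent irreducible representations, one for each summand of $N$. Let $\Phi\in\mathcal C$ be such that $2\Psi-\Phi$ is completely positive. Arveson's Radon--Nikodym theorem \cite[Theorem 1.4.2]{Arv} gives $\Phi=y\Psi$, with $y$ positive and central in $N$. The element $y=\Phi(1)$ is fixed by $\tau$, so it is a scalar, and $y=1$.\smallskip

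Next we show that $\Psi\in\overline{\mathrm{co}}\,\mathcal V$. Let $c$ be a minimal central projection of $N$, with $cN\cong M_m(\CC)$, and let $\pi_c$ be the representation attached to $\iota(c)$. The kernel of its extension to $B$ is $\{b:bA\subseteq\ker\pi_c\}$. By weak equivalence, $c\Psi$ vanishes on this kernel. The positive functional on $M_m(B)$ corresponding to $c\Psi$ is thus a weak$^*$ limit of finite sums of vector functionals of $\pi_c\otimes\mathrm{id}$ \cite[\S3.4]{Dix}. Translating back and summing over $c$, we find that $\Psi$ is a pointwise limit of maps
$$a\mapsto\sum_iy_i^*ay_i,\qquad y_i\in A^{**}q.$$
Since $\Psi(p)=pq$ and $\Psi(1-p)=(1-p)q$, the sums $\sum_i(1-p)y_i^*py_i(1-p)$ and $\sum_ipy_i^*(1-p)y_ip$ tend to zero. By the Cauchy--Schwarz inequality we may discard the off-diagonal parts of the $y_i$, and so assume that they commute with $p$. Then $y_i=y_i'+\sqrt{-1}\,y_i''$ with $y_i',y_i''\in Rq$, and
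$$\tfrac12\big(y_i^*ay_i+\tau(y_i)^*a\tau(y_i)\big)=y_i'^*ay_i'+y_i''^*ay_i''.$$
As $\Psi=\frac12(\Psi+\tau\Psi\tau)$, normalizing the traces gives $\Psi\in\overline{\mathrm{co}}\,\mathcal V$.\smallskip

By Milman's theorem, $\Psi(a)=\lim w_\lambda^*aw_\lambda$ for some net in $Rq$. In particular $w_\lambda^*w_\lambda\to q$. Replacing $w_\lambda$ by $w_\lambda(w_\lambda^*w_\lambda)^{-1/2}$, we may assume that $w_\lambda\in W$.

Finally, $A^{**}q$ is a Hilbert space for the inner product $\tr(y^*x)$. Let $w$ be a weak cluster point of the net. Then $\tr(w^*aw)\leq\tr\Psi(a)$ for positive $a\in A$. These two positive functionals have orthogonal central supports, so $w=0$. Thus $w_\lambda\to0$ weakly. Since $N$ is finite dimensional, $qaw_\lambda\to0$ in norm.
\end{proof}

The next lemma adapts \cite[\S3]{KOS} to frames. It uses the following form of Haagerup's theorem \cite[Lemma 4.2]{KOS}. If $\pi$ is a non-degenerate representation of a C$^*$-algebra $B$ and $\pi(B)''$ is injective, then there is a net of tensors $\sum_ix_i\otimes x_i^*$, with $\sum_i\|x_i\|^2\leq1$, such that $\pi(\sum_ix_ix_i^*)\to1$ $\sigma$-weakly and $\sum_i(ax_i\otimes x_i^*-x_i\otimes x_i^*a)\to0$ in the projective norm for every $a\in B$.

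\begin{lemma}\label{l:rotate}
For every finite set $\F\subseteq B$ and $\eps>0$ there are a finite set $\mathcal S\subseteq B$ and $\delta>0$ with the following property. If $w\in W$ satisfies
$$\|w^*aw-qaq\|<\delta\quad\text{and}\quad\|qaw\|<\delta\qquad(a\in\mathcal S),$$
then there is a norm continuous path $(U_s)_{s\in[0,1]}$ in $\G$ with $U_0=1$, $U_1q=w$ and $\|[U_s,a]\|<\eps$ for all $s$ and all $a\in\F$.
\end{lemma}

\begin{proof}
We may assume that $\F$ is $\Gamma$-invariant. Let $\eta>0$. Apply the quoted result to the sum of the irreducible representations attached to $\iota$. We obtain $x_1,\dots,x_n\in B$ such that the map $\Theta(b)=\sum_ix_ibx_i^*$ satisfies
\begin{equation}\label{e:theta}
\Theta(1)\leq1,\qquad\|q(1-\Theta(1))q\|\leq\eta^2,\qquad\|[a,\Theta(b)]\|\leq\eta\|b\|
\end{equation}
for $a\in\F$ and $b\in B$. Replacing the list by $(\frac12g(x_i))_{g\in\Gamma,\,i\leq n}$ preserves \eqref{e:theta}. So we may assume that $\Gamma$ permutes the $x_i$. Put
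$$\theta=\eta/\sqrt n,\qquad\delta=\theta^2/n,\qquad\mathcal S=\{x_ix_j^*:i,j\leq n\}.$$

Given $w$ as in the statement, form the rows $X=(x_1^*q,\dots,x_n^*q)$ and $Y=(x_1^*w,\dots,x_n^*w)$. Then $\|X^*X-Y^*Y\|\leq\theta^2$ and $\|X^*Y\|\leq\theta^2$. Set
$$Z=(X^*X+\theta^2)^{-1},\qquad V=YZX^*=YX^*(XX^*+\theta^2)^{-1}.$$
Both $YX^*=\sum x_i^*wx_i$ and $XX^*=\sum x_i^*qx_i$ are fixed by $\Gamma$, so $V\in R$. Since $X^*X\leq Z^{-1}$ and $Y^*Y\leq Z^{-1}$, the rows $XZ^{1/2}$ and $YZ^{1/2}$ are contractions. Hence $\|V\|\leq1$ and $\|XZ\|,\|YZ\|\leq1/\theta$. The elements
$$VX-Y=-\theta^2YZ,\qquad VY=YZX^*Y,\qquad V^*X=XZY^*X$$
therefore have norm at most $\theta$, and $V^*Y-X=XZ(Y^*Y-X^*X-\theta^2)$ has norm at most $2\theta$.

Apply (K$'$) to $S=V-V^*$ and to the range projection of $XX^*+YY^*$, which has finite rank and lies in $R$. We get $k\in\mathfrak g$ with
$$\|k\|\leq4,\qquad\|kX-Y\|\leq2\theta,\qquad\|kY+X\|\leq3\theta.$$
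Let $h=\Theta(k)$. Then $h\in\mathfrak g$, and $\|[a,h]\|\leq4\eta$ for $a\in\F$. For any row $d=(d_i)$ we have $\|\sum x_id_i\|\leq\sqrt n\,\|d\|$. Consequently
$$\|hq-\Theta(1)w\|\leq2\eta,\qquad\|hw+\Theta(1)q\|\leq3\eta.$$
By \eqref{e:theta} and the choice of $\mathcal S$, we have $\|(1-\Theta(1))q\|\leq\eta$ and $\|(1-\Theta(1))w\|\leq2\eta$. Thus $\|hq-w\|\leq4\eta$ and $\|hw+q\|\leq4\eta$. The derivative of $s\mapsto e^{-sh}(q\cos s+w\sin s)$ then has norm at most $8\eta$, and so
$$\|e^{\pi h/2}q-w\|\leq4\pi\eta.$$

Lemma~\ref{l:exact} gives $k'\in\mathfrak g$ with $e^{k'}e^{\pi h/2}q=w$, and $\|k'\|$ is as small as we please if $\eta$ is small. Follow the path $e^{sh}$, $0\leq s\leq\pi/2$, and then $e^{sk'}e^{\pi h/2}$, $0\leq s\leq1$. Along it, the commutators with $a\in\F$ have norm at most $2\pi\eta+2\|k'\|\|a\|$. This is less than $\eps$ for a suitable $\eta$ depending only on $\F$ and $\eps$.
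\end{proof}

For $U\in\G$, the map $U\cdot\iota=\Ad U\circ\iota$ is a frame with $\Psi_{U\cdot\iota}=\Psi_\iota\circ\Ad U^*$. This action preserves weak equivalence and disjointness. Neighbourhoods of compressions refer to pointwise convergence on $B$.

\begin{proposition}\label{p:step}
Given a frame $\iota$, a finite set $\F\subseteq B$ and $\eps>0$, there is an open neighbourhood $\OO$ of $\Psi_\iota$ with the following property. Let $\iota'$ be weakly equivalent to $\iota$ and disjoint from it, with $\Psi_{\iota'}\in\OO$, and let $\OO'$ be any neighbourhood of $\Psi_{\iota'}$. Then there is a norm continuous path $(U_s)_{s\in[0,1]}$ in $\G$ with $U_0=1$, $\Psi_{U_1\cdot\iota}\in\OO'$ and $\|[U_s,a]\|<\eps$ for all $s$ and all $a\in\F$.
\end{proposition}

\begin{proof}
Take $\mathcal S$ and $\delta$ from Lemma~\ref{l:rotate}, and let $\OO$ consist of the maps which differ from $\Psi_\iota$ by less than $\delta$ on $\mathcal S$. By Lemma~\ref{l:dense} there is $w\in W$ such that $a\mapsto w^*aw$ belongs to $\OO\cap\OO'$ and $\|qaw\|<\delta$ on $\mathcal S$. The path given by Lemma~\ref{l:rotate} satisfies $\Psi_{U_1\cdot\iota}(a)=w^*aw$.
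\end{proof}

\section{The global transitivity theorem}

We can now prove the first main result.

\begin{theorem}\label{t:hom}
Let $E$ be a separable JB$^*$-triple, and let $e,v$ be minimal tripotents in $E^{**}$. The following are equivalent:
\begin{enumerate}[$(a)$]
\item There is an asymptotically principal automorphism $\alpha$ of $E$ with $\alpha(F_e)=F_v$, equivalently, with $\varphi_v\circ\alpha=\varphi_e$.
\item $\ker\pi_e=\ker\pi_v$, and the Cartan factors $C(e)$ and $C(v)$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
If $(a)$ holds, then $\alpha^{**}$ maps $C(e)$ onto $C(v)$, and $\ker\pi_v=\alpha(\ker\pi_e)=\ker\pi_e$. For the converse we distinguish three cases.\smallskip

\noindent\emph{Case 1: $C(e)$ has rank at most $3$.} Then $C(e)$ is reflexive, so $\pi_e$ is onto and $(E/\ker\pi_e)^{**}=C(e)$. Hence $v\in C(e)$. The group generated by the automorphisms $\exp(isL(c,c))$, with $s\in\RR$ and $c\in C(e)$, is transitive on minimal tripotents. In finite dimensions this is classical \cite[\S\S5 and 8]{Loos}. The remaining factors are rectangular or spin, and in them any two minimal tripotents lie in a finite dimensional Cartan subfactor. If $c=\pi_e(a)$, then the bitranspose of $\exp(isL(a,a))$ acts on $C(e)$ as $\exp(isL(c,c))$. A product of such automorphisms of $E$ is as required.\smallskip

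In the other two cases $e,v\in J^{**}$, by Lemma~\ref{l:rank}.\smallskip

\noindent\emph{Case 2: $C(e)=C(v)$ has rank at least $4$.} A unitary $u$ of $z_epA^{**}p$ acts on $C(e)$ by $\Ad(u+\tau(u))$. In the coordinates of Lemma~\ref{l:types}$(a)$, these are all the maps $y\mapsto u_1yu_2$ in type $1$, and all the maps $y\mapsto uyu^T$ in types $2$ and $3$, with $u_1,u_2,u$ unitary. They are transitive on minimal tripotents. Choose $u$ carrying $e$ to $v$, and let $q=ee^*+e^*e$. By Lemma~\ref{l:exact} there is $U\in\G$ with $Uq=(u+\tau(u))q$. Then $UeU^*=v$, and $\alpha_U$ is as required.\smallskip

\noindent\emph{Case 3: $C(e)\neq C(v)$, and the rank is at least $4$.} The frames $\iota,\iota'$ of Lemma~\ref{l:weak} are weakly equivalent and disjoint. Let $(x_i)_{i\geq1}$ be dense in $E$. We construct unitaries $V_n\in\G$, $n\geq0$, with the following notation. Put $\iota_n=V_n\cdot\iota$ for even $n$ and $\iota_n=V_n\cdot\iota'$ for odd $n$. Let $\OO_n$ be the neighbourhood that Proposition~\ref{p:step} assigns to $\iota_n$, to the tolerance $2^{-n}$ and to the set
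$$\F_n=\{\hat x_i,\ V_n\hat x_iV_n^*:\ i\leq n\}.$$
Shrink it so that its members differ from $\Psi_{\iota_n}$ by less than $2^{-n}$ at $\hat x_1,\dots,\hat x_n$.

Set $V_0=1$. By Lemmas~\ref{l:dense} and \ref{l:exact}, applied to $\iota'$, there is $V_1$ with $\Psi_{\iota_1}\in\OO_0$. Suppose that $V_n$ and $V_{n+1}$ have been chosen, with $\Psi_{\iota_{n+1}}\in\OO_n$. Proposition~\ref{p:step} gives a path $(U_s^{(n)})$, starting at $1$ and commuting with $\F_n$ up to $2^{-n}$, such that $V_{n+2}=U_1^{(n)}V_n$ satisfies $\Psi_{\iota_{n+2}}\in\OO_{n+1}$. This completes the induction.

For $U=U_s^{(n)}$ and $i\leq n$, formula \eqref{e:alpha} yields
$$\|\alpha_{UV_n}(x_i)-\alpha_{V_n}(x_i)\|<2^{-n},\qquad\|\alpha_{UV_n}^{-1}(x_i)-\alpha_{V_n}^{-1}(x_i)\|<2^{-n}.$$
Concatenate the paths $s\mapsto\alpha_{U_s^{(n)}V_n}$ over even $n$. The resulting path and its inverse both converge pointwise. So the limit $\beta_0$ is an asymptotically principal automorphism. The odd indices, preceded by a path in $\G$ from $1$ to $V_1$, give another one, $\beta_1$.

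By \eqref{e:atom}, $\Psi_{\iota_n}(\hat x)$ equals $\varphi_e(\alpha_{V_n}^{-1}x)e_{12}$ for even $n$, and $\varphi_v(\alpha_{V_n}^{-1}x)e_{12}$ for odd $n$. Since $\Psi_{\iota_{n+1}}\in\OO_n$, we obtain $\varphi_e\circ\beta_0^{-1}=\varphi_v\circ\beta_1^{-1}$ in the limit. Take $\alpha=\beta_1^{-1}\beta_0$.
\end{proof}

\section{A threefold version of Glimm's theorem}\label{s:glimm}

It remains to find out which Cartan factors occur with a given kernel. The answer comes from the following result on real forms of C$^*$-algebras.

\begin{theorem}\label{t:glimm}
Let $A$ be a non-zero separable prime C$^*$-algebra with no projection $r\neq0$ such that $rAr=\CC r$, and let $\tau$ be any conjugation on $A$. Then $A$ has faithful irreducible representations of each of the three kinds: real, complex and quaternionic.
\end{theorem}

We begin with a variant of the excision theorem of \cite{AAP}.

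\begin{lemma}\label{l:excise}
Let $A$ be unital, and let $r,r'\in A^{**}$ be finite rank projections. Let $(1-c_\lambda)$ and $(1-c'_\lambda)$ be approximate units of the algebras $\{a\in A:ar=ra=0\}$ and $\{a\in A:ar'=r'a=0\}$. Then $\limsup_\lambda\|c_\lambda ac'_\lambda\|\leq2\|rar'\|$ for all $a\in A$.
\end{lemma}

\begin{proof}
By (K), choose $b\in A$ with $br'=rar'$ and $\|b\|\leq2\|rar'\|$. Put $d=a-b$. The range projection of $dr'$ has finite rank and is orthogonal to $r$. By (K) again, there is a self-adjoint $u\in A$ with $ur=0$ and $udr'=dr'$. From $rud=0$ we get $c_\lambda ud\to0$. From $(1-u)dr'=0$ we get $(1-u)dc'_\lambda\to0$. Hence $c_\lambda dc'_\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:glimm}]
The hypotheses pass to the minimal unitization, so we assume that $A$ is unital. Its state space $S$ is compact and metrizable. Being separable and prime, $A$ has a faithful irreducible representation \cite[Proposition 4.3.6]{Ped}. The range of any such representation $\pi$ contains no non-zero compact operator, for otherwise it would contain rank one projections. By Glimm's lemma \cite[Lemma 1.4.11]{BO}, every state is the limit of the vector states of $\pi$ along an orthonormal sequence.\smallskip

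For $a\in A\setminus\{0\}$ and $\eps>0$, consider the following open subsets of $S$. In them $c$ ranges over the positive contractions of $A$, and $\mu$ over the scalars with $|\mu|\leq\|a\|$.
\begin{align*}
\mathcal N(a)&=\{\omega:\|\pi_\omega(a)\|>\|a\|/2\},\\
\mathcal P(a,\eps)&=\{\omega:\omega(c)>1-\eps\text{ and }\|c(a-\mu)c\|<\eps\text{ for some }c,\mu\},\\
\mathcal D(a,\eps)&=\{\omega:\omega(c)>1-\eps\text{ and }\|ca\tau(c)\|<\eps\text{ for some }c\}.
\end{align*}
We let $a$ run through a dense sequence and $\eps$ through the numbers $1/n$, so these are countable families.

A state in all the sets $\mathcal N$ has a faithful GNS representation. A state $\omega$ in all the sets $\mathcal P$ is pure. Indeed, if $\omega=\frac12(\omega_1+\omega_2)$, then $\omega_i(1-c)<2\eps$. The Cauchy--Schwarz inequality gives $|\omega_i(a)-\mu|\leq\eps+4\|a\|\sqrt{2\eps}$ for $i=1,2$, and hence $\omega_1=\omega_2$. Conversely, every pure state lies in all the sets $\mathcal P$, by Lemma~\ref{l:excise} applied to its support. So the sets $\mathcal N$ and $\mathcal P$ are dense in $S$.\smallskip

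\noindent\emph{A complex representation.} Take a faithful irreducible $\pi$. If it is complex we are done, so assume that an antiunitary $j$ implements $\tau$ in $\pi$. We claim that $\mathcal D(a,\eps)$ is dense. Let $\mathcal U\subseteq S$ be open and non-empty, and let $(\xi_n)$ be an orthonormal sequence whose vector states converge to a point of $\mathcal U$. If $n$ is large and $m$ is much larger, every unit vector in the span of $\xi_n$ and $\xi_m$ defines a state in $\mathcal U$.

Taking inner products linear in the first variable, $\xi\mapsto\langle\xi,\pi(a)j\xi\rangle$ is a complex quadratic form. It therefore vanishes at some unit vector $\xi$ of this two-dimensional space. Let $r$ be the support of the corresponding pure state. Then $\tau(r)$ is the projection onto $\CC j\xi$, so $ra\tau(r)=0$. Lemma~\ref{l:excise}, with $c'_\lambda=\tau(c_\lambda)$, shows that this state lies in $\mathcal D(a,\eps)$. The claim follows.

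By Baire's theorem, some state $\omega$ lies in all the sets $\mathcal N$, $\mathcal P$ and $\mathcal D$. Its GNS representation is faithful and irreducible. Let $\xi$ be the cyclic vector, and suppose that an antiunitary $j'$ implements $\tau$ in $\pi_\omega$. If $\omega(c)>1-\eps$, then $\pi_\omega(c)$ moves $\xi$, and $\pi_\omega(\tau(c))$ moves $j'\xi$, by less than $\sqrt\eps$. Membership in the sets $\mathcal D$ thus forces $\langle\pi_\omega(a)j'\xi,\xi\rangle=0$ for all $a$. This is impossible, so $\pi_\omega$ is complex.\smallskip

\noindent\emph{A real representation.} Put $\omega^\tau(a)=\overline{\omega(\tau(a))}$, and let $S^\tau$ be the non-empty compact set of states with $\omega^\tau=\omega$. Given $\omega_0\in S^\tau$, choose vector states $\omega_n\to\omega_0$ of a faithful \emph{complex} irreducible representation, and let $r_n$ be their supports. Then $\omega_n^\tau\to\omega_0$. The states $\rho_n=\frac12(\omega_n+\omega_n^\tau)$ lie in $S^\tau$ and in all the sets $\mathcal N$, and they converge to $\omega_0$.

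The projections $r_n$ and $\tau(r_n)$ are centrally orthogonal. Hence the support $s_n=r_n+\tau(r_n)$ of $\rho_n$ satisfies
$$s_n(a-\omega_0(a))s_n=(\omega_n(a)-\omega_0(a))\,r_n+(\omega_n^\tau(a)-\omega_0(a))\,\tau(r_n)\longrightarrow0.$$
By Lemma~\ref{l:excise}, $\rho_n\in\mathcal P(a,\eps)$ for large $n$. So the sets $\mathcal N$ and $\mathcal P$ meet $S^\tau$ in dense open subsets. Baire's theorem, now applied in $S^\tau$, gives a pure state $\omega=\omega^\tau$ with faithful GNS representation. The formula $j\pi_\omega(a)\xi=\pi_\omega(\tau(a))\xi$ defines an antiunitary which implements $\tau$ and satisfies $j^2=1$.\smallskip

\noindent\emph{A quaternionic representation.} Let $j_0$ be an antiunitary on $\CC^2$ with $j_0^2=-1$. The algebra $A\otimes M_2(\CC)$, with the conjugation $\tau\otimes\Ad j_0$, satisfies our hypotheses. It therefore has a faithful real irreducible representation, necessarily of the form $\pi\otimes\mathrm{id}$ on $H\otimes\CC^2$. Let $j'$ be the implementing antiunitary, and let $\kappa$ be any antiunitary on $H$. The unitary $j'(\kappa\otimes j_0)^{-1}$ commutes with $1\otimes M_2(\CC)$. So $j'=j\otimes j_0$ for an antiunitary $j$ which implements $\tau$ in $\pi$. From $j'^2=1$ we get $j^2=-1$.
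\end{proof}

\section{Applications to maximal faces and to the orientation of state spaces}

We say that the face $F_e$ \emph{lies over} the primitive ideal $\ker\pi_e$.

\begin{theorem}\label{t:count}
Let $P$ be a primitive ideal of a separable JB$^*$-triple $E$. Consider the action of the asymptotically principal automorphisms on the maximal faces lying over $P$.
\begin{enumerate}[$(a)$]
\item If $E/P$ has a non-zero ideal which is elementary or isomorphic to a TRO, the action is transitive.
\item Otherwise there are exactly three orbits. Their Cartan factors are $B(\ell_2)$, the skew-symmetric operators on $\ell_2$, and the symmetric operators on $\ell_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:hom}, we have to count the isomorphism classes of the factors $C(e)$ with $\ker\pi_e=P$. These do not change on passing to $E/P$, so we assume that $P=0$. Call $e$ \emph{faithful} if $\pi_e$ is injective. A faithful $e$ lies in $I^{**}$ for every non-zero ideal $I$.

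If such an $I$ is elementary, then $C(e)=I^{**}$ for all faithful $e$, and we are done. Assume from now on that $E$ has no non-zero elementary ideal. Then $C(e)$ has infinite rank for every faithful $e$, since otherwise $E\cong C(e)$ by reflexivity. In particular $J\neq0$, and section~\ref{s:link} applies. The irreducible representations of $A$ act on separable spaces. By Lemma~\ref{l:types}, $C(e)$ is one of the three factors listed in $(b)$.

Suppose that a non-zero ideal $I$ is a TRO. For a minimal tripotent $e\in I^{**}$, the projection $ee^*$ is minimal in the linking von Neumann algebra of $I^{**}$. Cutting by its central support shows that $C(e)$ has type $1$. This proves $(a)$.\smallskip

Now assume that no non-zero ideal of $E$ is a TRO either, and fix a faithful $e$. The $\tau$-invariant ideal $\{a\in A:z_ea=0\}$ meets $J$ trivially, so it is zero by the comment after \eqref{e:ideal}. By Lemma~\ref{l:types}, this means that $Q\cap\tau(Q)=0$ for some primitive ideal $Q$ of $A$. The map $x\mapsto x+x^t$ is then a triple isomorphism from the TRO $pQ(1-p)$ onto $(Q+\tau(Q))\cap J$, which is an ideal of $E$. This ideal must vanish, and therefore $Q=0$. Thus $A$ is prime.

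If $A$ had a projection $r\neq0$ with $rAr=\CC r$, it would have a smallest non-zero ideal $I$, isomorphic to the compact operators. This ideal would be $\tau$-invariant. By the proof of Lemma~\ref{l:types}$(a)$, the non-zero ideal $I\cap J$ would consist of all symmetric, or all skew-symmetric, compact operators on a Hilbert space. It would be elementary, contrary to our assumption.

So Theorem~\ref{t:glimm} applies to $(A,\tau)$. By Lemma~\ref{l:types}$(a)$, for each of the types $1,2,3$ there is a minimal tripotent $v\in J^{**}$ such that $C(v)$ has that type and $J\cap\ker\pi_v=0$. The zero ideal of $E$ is prime and $J\neq0$, so $v$ is faithful. This proves $(b)$.
\end{proof}

\begin{corollary}\label{c:simple}
Let $E$ be a simple separable JB$^*$-triple, and let $G$ be the group of all surjective real linear isometries of $E$. If $E$ is elementary or isomorphic to a TRO, then $G$ is transitive on the maximal convex subsets of the unit sphere. Otherwise $G$ has exactly three orbits on them.
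\end{corollary}

\begin{proof}
All maximal faces lie over $0$, so it only remains to see that $G$ does not mix the three orbits of Theorem~\ref{t:count}$(b)$. In that case every $C(e)$ has infinite rank. By a theorem of Dang \cite{Dang}, a surjective real linear isometry preserves triple products when the bidual has no Cartan factor of rank one as a summand. Its bitranspose then preserves the dimensions $4,6,3$ which distinguish the types.
\end{proof}

By \cite{Tingley}, or by \cite{PS} when $E$ is a unital JB$^*$-algebra, $G$ is also the group of all surjective isometries of the unit sphere. The number of orbits is thus a metric invariant of the sphere.

\begin{remark}
For an example with three orbits, let $\AAA$ be the JB$^*$-algebra of symmetric elements in the UHF algebra $\bigotimes_{n\geq1}M_2(\CC)$, for the product transposition. It is an inductive limit of algebras of symmetric matrices, so it is simple. It is unital and of infinite rank, so it is not elementary. A product of real vector states gives a representation of type $3$, so it is not a TRO.
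\end{remark}

A JB-algebra has the \emph{$3$-ball property} if any two distinct pure states generate a face of the state space which is a segment or a Euclidean $3$-ball. Equivalently, all its type I factor representations are of complex type \cite{AHS}. In general this does not make it the self-adjoint part of a C$^*$-algebra: one must also be able to orient the $3$-balls continuously \cite{AHS}.

\begin{corollary}\label{c:orient}
A simple separable JB-algebra with the $3$-ball property is the self-adjoint part of a C$^*$-algebra.
\end{corollary}

\begin{proof}
Let $\AAA$ be its complexification, a simple separable JB$^*$-algebra. All its Cartan factors have type $1$. If $\AAA$ is elementary, it is thus a space of all compact operators between two Hilbert spaces. If it is not, Theorem~\ref{t:count} applies. In both cases $\AAA$ is triple isomorphic to a TRO, with which we identify it.

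The unit $u$ of $\AAA^{**}$ is a unitary tripotent. The product $x\cdot y=xu^*y$ and the involution $x\mapsto ux^*u$ make $\AAA^{**}$ a von Neumann algebra whose Jordan product and involution are the given ones. Let $(u_\lambda)$ be an approximate unit of $\AAA$ consisting of positive contractions. For self-adjoint $x,y\in\AAA$ we have
$$\|x\cdot(u-u_\lambda)\|^2\leq\|x\cdot(u-u_\lambda)\cdot x\|\to0.$$
So $x\cdot y=\lim_\lambda xu_\lambda^*y$, which lies in the TRO $\AAA$. Hence $\AAA$ is a C$^*$-subalgebra of $\AAA^{**}$.
\end{proof}

\end{document}
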